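\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmn}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\quad}

\title{Isometry groups of hyperbolic cyclic branched coverings of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, modulo their solvable radicals, the orientation-preserving isometry groups of hyperbolic cyclic branched coverings of knots in $S^3$. If the group of an $n$--fold covering is not solvable, then $n$ is $2$, $3$ or $5$ and the quotient by the radical is $\A_5$ or $\A_5\times\A_5$. All six possibilities occur. The examples come from a general theorem: a nonfree orientation-preserving finite group action on a closed $3$--manifold can be replaced by the action of the full isometry group of a hyperbolic manifold, without changing the quotient by any subgroup, normal or not, that contains a nontrivial point stabilizer. As an application we decide when two knots with a common hyperbolic cyclic branched covering, of orders that are not powers of two, arise from the standard abelian construction. There is exactly one exceptional pair of orders, three and five.
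\end{abstract}

\maketitle

\section{Introduction}

How much symmetry can a cyclic branched covering of a knot have? Let $M$ be the $n$--fold cyclic branched covering of a knot $K$ in $S^3$, with covering group $H$. If $M$ is hyperbolic, we may assume that $H$ lies in the finite group $\Isom^+(M)$ \cite{BLP}. The symmetries of $K$ account only for the normalizer of $H$, which is solvable. Any other knot covered by $M$ contributes a further subgroup of $\Isom^+(M)$, so to compare two such knots one has to understand the whole group.

Reni and Zimmermann \cite{RZ} described the relation between the two knots when this group is solvable and the orders are not powers of two. Mecchia \cite{Me} took up the nonsolvable case. He studied finite groups containing an involution with nonempty connected fixed point set, a condition that holds if $n=2$ or if $K$ is strongly invertible. His candidates include infinite families built from the groups $\PSL(2,q)$, and extensions of solvable groups by subgroups of $\mathrm{GL}(4,2)$. Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann \cite{BFMPZ} then proved that $M$ covers at most fifteen knots; see \cite{Pa} for a recent survey. Their analysis also leaves infinitely many possible simple composition factors. These results are all restrictions. We know of no earlier example of a hyperbolic cyclic branched covering of a knot with nonsolvable isometry group.

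In this paper we find the exact list. Throughout, $3$--manifolds are closed, connected and orientable, and finite group actions on them are smooth, faithful and orientation-preserving. We write $M/H$ for the underlying manifold of the quotient orbifold, and $\Sol(G)$ for the largest solvable normal subgroup of $G$.

\begin{thm}\label{thm1}
Let $M\neq S^3$ be the $n$--fold cyclic branched covering of a knot, and let $G$ be a finite group acting on $M$ and containing the covering group $H$. If $G$ is not solvable, then $n\in\{2,3,5\}$, the group $G/\Sol(G)$ is isomorphic to $\A_5$ or $\A_5\times\A_5$, and $H$ projects injectively to each factor $\A_5$.
\end{thm}

For groups acting on integer homology spheres, $\A_5$ was already known to be the only nonabelian composition factor \cite{Z}. In Theorem~\ref{thm1} there is no assumption on the homology of $M$ or on the symmetries of the knot.

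For the converse we need hyperbolic manifolds whose quotient by a given nonnormal group of isometries is $S^3$. The next theorem shows that hyperbolicity is no obstacle at all in problems of this kind.

\begin{thm}\label{thm2}
Let a finite group $G$ act nonfreely on a $3$--manifold $M_0$. There are infinitely many hyperbolic $3$--manifolds $M$, whose full isometry group is $G$ and preserves the orientation, such that:
\begin{enumerate}
\item $M/H$ is homeomorphic to $M_0/H$ for every subgroup $H$ of $G$ that contains a nontrivial point stabilizer;
\item the singular sets of the two actions are equivariantly homeomorphic, and $H_1(M;\Z)\cong H_1(M_0;\Z)$ as $G$--modules.
\end{enumerate}
\end{thm}

Kojima \cite{Ko} realized every finite group as the isometry group of a hyperbolic $3$--manifold, and actions are hyperbolized in \cite{AKMR} up to equivariant homology cobordism. The closest predecessor of Theorem~\ref{thm2} is Kawauchi's imitation theory \cite{Ka1}, which he used to produce nine knots with the same hyperbolic $2$--fold branched covering \cite{Ka2}. Our method is different, and it treats all finite groups and all the subgroups in (1) at once.

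\begin{cor}
Let $G$ be a finite subgroup of $\mathrm{SO}(4)$ that does not act freely on $S^3$. Then $G$ is the isometry group of infinitely many hyperbolic integer homology spheres in which the pointwise stabilizer of each rotation axis of $G$ is the covering group of a knot in $S^3$. In particular, each of the six possibilities for $n$ and $G/\Sol(G)$ in Theorem~\ref{thm1} occurs with $M$ hyperbolic and $G=\Isom(M)$.
\end{cor}

Kawauchi's nine knots are recovered by taking the central product of two quaternion groups of order eight.

We turn to pairs of knots. Take a link with two unknotted components, whose linking number is prime to $n$ and $m$. The first component lifts to a knot $K$ in the $m$--fold cyclic covering branched along the second. The second lifts to a knot $K'$ in the $n$--fold covering branched along the first. Then the $n$--fold covering of $K$ is the $m$--fold covering of $K'$, and the two covering groups commute. One says that $K$ and $K'$ arise from the \emph{standard abelian construction}.

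\begin{thmn}[\cite{RZ}]
Let a hyperbolic manifold $M$ be the $n$--fold and $m$--fold cyclic branched covering of inequivalent knots $K$ and $K'$, where $n$ and $m$ are not powers of two. If $\Isom^+(M)$ is solvable, or if $n$ and $m$ have a common odd prime factor, then $K$ and $K'$ arise from the standard abelian construction.
\end{thmn}

For a knot $K$ that is not self-symmetric, \cite[Theorem 3]{Me} reduces the remaining cases to two families of groups. We can now give the full answer.

\begin{thm}\label{thm3}
Let a hyperbolic manifold $M$ be the $n$--fold and $m$--fold cyclic branched covering of inequivalent knots $K$ and $K'$, where $n$ and $m$ are not powers of two. Then $K$ and $K'$ fail to arise from the standard abelian construction if and only if $\{n,m\}=\{3,5\}$ and $\Isom^+(M)$ is not solvable. This happens for infinitely many manifolds $M$.
\end{thm}

The main tool for Theorem~\ref{thm1} is Proposition~\ref{lift}: two-dimensional modular representations of $G$ are forced to lift to characteristic zero. We also use the classification of finite simple groups. For Theorem~\ref{thm2} we reglue an invariant Heegaard splitting by a pseudo-Anosov map that becomes trivial on all the relevant quotient surfaces; the classification is not needed there. We do not determine the solvable radical in Theorem~\ref{thm1}.

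\section{Preliminary results}

Let $M$, $G$ and $H=\langle h\rangle$ be as in Theorem~\ref{thm1}, without assuming $G$ nonsolvable. Let $\tilde K$ be the axis of $H$, let $N$ be its stabilizer in $G$, and let $C\le N$ be the subgroup preserving the orientation of $\tilde K$. The following facts are known; compare \cite[Proposition 1 and Section 5]{Me} and \cite[Section 3]{BFMPZ}.

\begin{prop}\label{local}\leavevmode
\begin{enumerate}
\item $N$ is the normalizer of every nontrivial subgroup of $H$. The group $C$ is abelian, $C/H$ is cyclic, and the elements of $N\setminus C$ are involutions inverting $C$.
\item Let $p$ be an odd prime dividing $n$, let $\Omega\le H$ have order $p$, and let $P$ be the Sylow $p$--subgroup of $C$. Then $P$ is a Sylow subgroup of $G$ and $C_G(P)=C_G(\Omega)=C$. Moreover $N$ has index at most two in $N_G(P)$, and index one if $P$ is cyclic.
\item The endomorphism $h-1$ of $H_1(M;\Z)$ is surjective.
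\end{enumerate}
\end{prop}

\begin{proof}
The structure of $N$ is read off from its action on a tubular neighbourhood of $\tilde K$. Since $K$ is knotted, the Smith conjecture shows that $C/H$ acts faithfully on $K$, so it is cyclic.

Let $\Omega'\neq\Omega$ be a conjugate of $\Omega$ contained in $C$. It maps onto the subgroup of order $p$ of $C/H$. Its axis is connected and $H$--invariant, so it is the full preimage of the circle fixed by that subgroup in $S^3$. Hence there is at most one such $\Omega'$, and $|N_G(P):N|\le2$. A $p$--element normalizing $P$ therefore lies in $C$, and (2) follows.

Finally, $H_1(M;\Z)$ is a quotient of the Alexander module of $K$, on which $t-1$ is surjective.
\end{proof}

The next proof carries out Thurston's dimension count for representation varieties (see \cite{CS}) over a ring of integers, in the spirit of Mazur's deformation theory \cite{Ma}.

\begin{prop}\label{lift}
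Let a finite group $G$ act on a $3$--manifold $M$, and suppose that $h-1$ is surjective on $H_1(M;\Z)$ for some $h\in G$. Let $\ell$ be a prime. If a homomorphism $\rho\colon G\to\PGL(2,\bar\F_\ell)$ has nonsolvable image, then this image is $\A_5$.
\end{prop}

\begin{proof}
The image acts irreducibly on the projective line. If $\ell$ is odd, it acts absolutely irreducibly on $\sltwo$. If $\ell=2$, by Dickson's theorem we may assume that it is $\SL(2,q)$ with $q\geq4$. In characteristic two, if $X\in\sltwo$ has lower left entry $c$ and $u_x=I+xE_{12}$, then
\begin{equation}\label{unip}
u_xXu_x^{-1}-X=xc\,I+x^2c\,E_{12}.
\end{equation}
So in both cases the coinvariants of $\sltwo$ vanish.

Let $\Gamma$ be the orbifold fundamental group of $M/G$, an extension of $G$ by $\pi_1M$. Let $\Sigma$ be the union of those edges and circles of the singular set whose meridians have nontrivial image under $\rho$. It has no vertex of valence one, and we ignore vertices of valence two. Thus its components are circles and trivalent graphs. For each edge or circle $e$ of $\Sigma$, let $\mu_e$ be a meridian and $d_e$ the order of $\rho(\mu_e)$. Then $\rho$ factors through
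$$\Gamma_0=\pi_1(M/G\setminus\Sigma)/\langle\!\langle\mu_e^{d_e}\rangle\!\rangle,$$
which is a quotient of $\Gamma$.

\smallskip
(a) \emph{Construction of a deformation.} Choose a Heegaard splitting $M/G=V\cup_FV'$, of genus $g$, where $V$ is a boundary connected sum of regular neighbourhoods of the components of $\Sigma$ and of some solid tori. Choose standard generators of $\pi_1F$ adapted to these summands. The surface relation reads $w_1\cdots w_s=1$, where $w_i$ is the product of commutators belonging to the $i$th summand. As $\pi_1V'$ is free, $\rho$ lifts on $\pi_1V'$, and hence on $\pi_1F$, to a representation $\bar\rho$ in $\SL(2,\F)$, with $\F$ a finite field. We may take $\F$ to be the residue field of a discrete valuation ring $\Lambda$ of characteristic zero containing the roots of unity used below. We have $\bar\rho(w_i)=\epsilon_i=\pm1$, where we choose $\epsilon_i=1$ if $\ell=2$. Thus $\prod\epsilon_i=1$.

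For each $e$ choose a root of unity $\zeta_e\in\Lambda$ that reduces to an eigenvalue of $\bar\rho(\mu_e)$ and whose square has order $d_e$. This is possible because $d_e$ is either prime to $\ell$ or equal to $\ell$. By the Cayley--Hamilton theorem, the \emph{trace equation} $\operatorname{tr}\mu_e=\zeta_e+\zeta_e^{-1}$ implies $\mu_e^{d_e}=\pm1$ in $\SL_2$ of any $\Lambda$--algebra.

In a neighbourhood of $\bar\rho$ in the $\Lambda$--scheme $\SL_2^{2g}$, we define a closed subscheme $Y$ by the following equations, all of which hold at $\bar\rho$.
\begin{itemize}
\item For a solid torus summand, its meridian equals the appropriate sign $\pm1$. This is three equations.
\item For a trivalent graph of genus $g_i$, we impose $w_i=\epsilon_i$ and the $3g_i-3$ trace equations. This is $3g_i$ equations.
\item For a circle with meridian $\mu$ and longitude $\lambda$ commuting under $\bar\rho$, we impose the trace equation and require $\lambda$ to lie in the span of $1$ and $\mu$. This is three equations, since $\bar\rho(\mu)$ is not scalar.
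\item For a circle on which $\bar\rho(\mu)$ and $\bar\rho(\lambda)$ anticommute and $\ell$ is odd, we impose $\operatorname{tr}\mu=\operatorname{tr}\lambda=\operatorname{tr}\mu\lambda=0$. These three equations give $\mu^2=-1$ and $\mu\lambda=-\lambda\mu$.
\end{itemize}
There are $3g$ equations in all, so the local ring of $Y$ at $\bar\rho$ has dimension at least $1+3g$. They imply $w_i=\epsilon_i$ for every $i$, so $Y$ lies in $\mathrm{Hom}(\pi_1F,\SL_2)$.

This last scheme is smooth over $\Lambda$ at $\bar\rho$, of relative dimension $6g-3$: the cokernel of the differential of the surface relation is the space of coinvariants of $\sltwo$, which is zero. The smooth subscheme $\mathrm{Hom}(\pi_1V',\SL_2)\cong\SL_2^g$ is therefore cut out in it, near $\bar\rho$, by $3g-3$ equations. So its intersection with $Y$ has an irreducible component whose local ring $R$ at $\bar\rho$ has dimension at least four. The ring $R$ is a Noetherian local domain, with maximal ideal $\mathfrak m$ and residue field $\F$. The tautological representation of $\pi_1V'$ in $\SL(2,R)$ induces a homomorphism
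$$\rho_R\colon\Gamma\to\Gamma_0\to\SL(2,R)/\{\pm1\}$$
that reduces to $\rho$.

\smallskip
(b) \emph{The homomorphism $\rho_R$ is trivial on $\pi_1M$.} Let $U_k$ be the congruence subgroup of level $\mathfrak m^k$. If the assertion is false, Krull's intersection theorem gives a largest $k\ge1$ such that $\pi_1M$ maps into $\pm U_k$. Put $J=\mathfrak m^k/\mathfrak m^{k+1}$. The group $\pm U_k/{\pm U_{k+1}}$ embeds in $(\sltwo\otimes J)/Z$, where $Z$ is a group of scalar matrices, of order at most two and trivial if $\ell$ is odd. The image $W$ of $\pi_1M$ in this group is a nonzero finite quotient of the $G$--module $H_1(M;\Z)$. Hence $h-1$ is bijective on $W$.

If $\ell$ is odd, the $\F$--span of $W$ is a nonzero sum of copies of $\sltwo$, and $h-1$ is surjective on it. But $h$ has a nonzero fixed vector in $\sltwo$, a contradiction.

If $\ell=2$, let $\tilde W$ be the preimage of $W$ in $\sltwo\otimes J$. It does not consist of scalars, so by symmetry we may assume that it contains a matrix with lower left entry $c\ne0$. By \eqref{unip} it contains $xcI+x^2cE_{12}$ for every $x\in\F_q$. The sum of the conjugates of this matrix under the $q-1$ diagonal elements of $\SL(2,q)$ is $xcI$. So $\tilde W$ contains at least four scalars, and $h$ has a nonzero fixed vector in $W$. This is again a contradiction.

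\smallskip
(c) \emph{Conclusion.} By (b), the tautological representation has finite image, and it is absolutely irreducible. If $R$ had characteristic $\ell$, this representation would be conjugate, over an algebraically closed field, to one defined over $\bar\F_\ell$. Its entries, which generate the fraction field of $R$ over $\F$, would then lie in a field of transcendence degree at most $\dim\PGL_2=3$. This contradicts $\dim R\ge4$. So $R$ has characteristic zero. The only nonsolvable finite subgroup of $\PGL_2$ in characteristic zero is $\A_5$, and the image of $\rho_R$ maps onto $\rho(G)$.
\end{proof}

\begin{prop}\label{meta}
Let $\ell$ be an odd prime, and let $Y\rtimes\langle s\rangle$ act on a $3$--manifold $X$, where $Y\cong\Z_\ell$ and $\langle s\rangle\cong\Z_e$ acts faithfully on $Y$. If the action on $H_1(X;\F_\ell)$ is trivial, then $e\le2$.
\end{prop}

\begin{proof}
All coefficients are in $\F_\ell$. By duality, the action on $H^*(X)$ is trivial. The element $s$ acts on $H^{2j-1}(Y)$ and $H^{2j}(Y)$ by $\chi^j$, where $\chi$ is a character of order $e$. We use the $s$--equivariant spectral sequence $H^i(Y)\otimes H^j(X)\Rightarrow H^{i+j}_Y(X)$, and we suppose $e>2$.

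If $Y$ acts freely, only the characters $1$ and $\chi$ occur in $H^1(X/Y)$. The group $H^2(Y)$ survives, since it could only be hit from $H^1(X)$. So $\chi$ occurs in $H^2(X/Y)$, and by duality $\chi^{-1}$ occurs in $H^1(X/Y)$. This is impossible.

Otherwise $X^Y$ is a nonempty link. The stabilizer in $\langle s\rangle$ of one of its components centralizes or inverts $Y$, so $\chi^{-2}$ occurs in $H^0(X^Y)$. Hence the trivial character occurs in $H^4_Y(X^Y)\cong H^4_Y(X)$. But the spectral sequence allows only $\chi$ and $\chi^2$ in degree four.
\end{proof}

Lastly we extract a list from the classification of finite simple groups.

\begin{prop}\label{list}
Let $S$ be a nonabelian simple group, $p$ an odd prime, and $Q\neq1$ a Sylow $p$--subgroup with $C_S(Q)\geq Q$ abelian. Put $w=|N_S(Q):C_S(Q)|$. Suppose that $Q$ is cyclic and $w=2$, or that $Q$ has rank two and $w\le4$. Then one of the following holds:
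\begin{enumerate}
\item $S\cong\PSL(2,q)$ with $p\nmid q$;
\item $S\cong\A_6$ or $\A_7$, and $p=3$;
\item $S\cong\PSL(3,q)$ with $q\ge4$ and $p\mid q+1$;
\item $S\cong\PSU(3,q)$, ${}^2G_2(q)$ or $\Sz(q)$, with $p\mid q-1$.
\end{enumerate}
\end{prop}

\begin{proof}
For an alternating group, $w\geq(p-1)/2$ in the cyclic case and $w\ge(p-1)^2$ in the case of rank two. Inspection of $p=3,5$ leaves $\A_5$, $\A_6$, and $\A_7$ with $p=3$. For the sporadic groups and the Tits group, the tables in \cite{At} and \cite[Section 5.3]{GLS} show that the condition on $w$ holds only for $J_1$ with $p=3,5$ and for $J_3$ with $p=5$. In these cases $C_S(Q)$ is not abelian. A group of Lie type in characteristic $p$ with $Q$ abelian is some $\PSL(2,q)$, with $w=(q-1)/2$. This gives $\A_5$ and $\A_6$ again.

Let $S$ be of Lie type over $\F_q$ with $p\nmid q$, and not a Suzuki or Ree group. Write the part prime to $q$ of its order polynomial as $\prod(q^{d_i}-\varepsilon_i)$, where the $d_i$ are the degrees of the Weyl group. Let $d$ be the order of $q$ modulo $p$. Since $Q$ is abelian, its rank is the number of factors divisible by the cyclotomic polynomial $\Phi_d$, and $w$ is the product of the corresponding $d_i$; see \cite[Section 4.10]{GLS} and \cite[Chapter 25]{MT}. The only exceptions are $\PSL(3,q)$ and $\PSU(3,q)$ with $Q\cong\Z_3\times\Z_3$, where $w=8$. The degree two occurs only once, so rank two gives $w\geq6$. In the cyclic case, $\Phi_d$ divides $q^2-1$ and no other factor. This gives the types $A_1$ and ${}^2A_2$ if $d=1$, and $A_1$ and $A_2$ if $d=2$. Note that $\PSL(3,2)\cong\PSL(2,7)$.

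For the Suzuki and Ree groups the torus normalizers give $w\geq16$ in rank two. In the cyclic case they give $w\ge4$, except for the torus of order $q-1$ in $\Sz(q)$ and ${}^2G_2(q)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We keep the notation of Proposition~\ref{local} and assume that $G$ is not solvable. By Proposition~\ref{local}(3), we may apply Proposition~\ref{lift} to every subgroup of $G$ containing $H$.

\step{Step 1} \emph{Let $L\cong\SL(2,q)$ or $\PSL(2,q)$, with $q\ge4$, be a subgroup of a quotient of $G$, normalized by $H$. If $L/Z(L)\cong\A_5$, then the normalizer of $L$ induces only inner automorphisms on $L$. Otherwise $H$ does not act through $\PGL(2,q)$, and $H$ centralizes no maximal torus of $L$, except possibly a torus of order four in $\PSL(2,9)$.}

\smallskip
Since $\mathrm{Aut}(\A_5)=\PGL(2,5)$, the first assertion is Proposition~\ref{lift} for the preimage in $G$ of the normalizer of $L$. Now let $q>5$. The elements of $G$ that normalize $L$ and act through $\PGL(2,q)$ form a subgroup, which by the same proposition does not contain $H$.

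Write $q=r^f$ with $r$ prime. A maximal torus $T$ of $L$ is cyclic of order $(q\pm1)/d$, where $d\le2$. An automorphism outside $\PGL(2,q)$ that normalizes $T$ acts on it by $x\mapsto x^{\pm r^j}$, with $0<j<f$. If this action is trivial, then $r^j$ and $r^{f-j}$ are both congruent to $\pm1$ modulo $|T|$. Hence $(q-1)/2\le|T|\le\sqrt q+1$, which forces $q=9$ and $|T|=4$.

\step{Step 2} \emph{Let $p$ be an odd prime dividing $n$, and let $U$ be the largest normal subgroup of $G$ of order prime to $p$. Then $U$ is solvable, and $G/U$ has a normal subgroup
$$J=A\times S_1\times\dots\times S_t,\qquad 1\le t\le2,$$
with solvable quotient and with centralizer $A$. Here $A$ is an abelian $p$--group, and each pair $(S_i,p)$ appears in Proposition~\ref{list}. The group $\Omega$ acts nontrivially on each $S_i$. If $Q_i$ is the intersection of $S_i$ with the image of $P$, then $H$ normalizes $S_i$ and centralizes $C_{S_i}(Q_i)$.}

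\smallskip
The group $\Omega$ acts coprimely on $U$ with abelian fixed subgroup, so its fixed subgroup on each chief factor of $G$ inside $U$ is abelian. Suppose that such a factor is a product of nonabelian simple groups. If $\Omega$ moves or centralizes one of them, the fixed subgroup contains a copy of it. Otherwise $\Omega$ induces field automorphisms on groups of Lie type \cite[Theorem 7.1.2]{GLS}, and their fixed subgroups are again nonabelian. So $U$ is solvable.

Let $J$ be the subgroup generated by the $p$--elements of $G/U$. Since $P$ is abelian, $J$ is the direct product of an abelian $p$--group $A$ and of nonabelian simple groups $S_i$ of order divisible by $p$ \cite[Theorem 2.1]{KS}. The centralizer of $J$ is the product of $A$ and a normal subgroup of order prime to $p$, so it equals $A$. We identify $P$ with its image. By the Frattini argument $G/U$ is generated by $J$ and the image of the solvable group $N_G(P)$. So the quotient by $J$ is solvable and $t\ge1$. As $P$ has rank at most two, $t\le2$.

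By coprimality, the centralizers of $\Omega$ and of $P$ in $G/U$ both equal the image of $C$. This abelian group contains the image of $H$ and each $C_{S_i}(Q_i)$. The assertions about $\Omega$ and $H$ follow.

The group $N_G(P)/C$ has order at most four, and at most two if $P$ is cyclic. If it has order four, it contains the inversion of $P$. Now $N_{S_i}(Q_i)/C_{S_i}(Q_i)$ embeds in this group, is nontrivial by Burnside's transfer theorem, and centralizes the other direct factors of $P$. So it has order two whenever $Q_i$ is cyclic, and Proposition~\ref{list} applies.

The $S_i$ are the nonabelian composition factors of $G$, so they do not depend on $p$. We record the consequence:
\begin{equation}\label{allp}
\text{$(S_i,r)$ appears in Proposition~\ref{list} for every odd prime $r$ dividing $n$.}
\end{equation}

\step{Step 3} \emph{In the situation of Step 2, each $S_i$ is isomorphic to $\A_5$.}

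\smallskip
We write $S$ and $Q$ for $S_i$ and $Q_i$, and go through Proposition~\ref{list}. In case (1), $C_S(Q)$ is a maximal torus of order divisible by $p$, and Step 1 gives $S\cong\A_5$. In case (2), $Q$ is its own centralizer in $\mathrm{Aut}(S)$. So $H$ acts through a subgroup $\A_6\cong\PSL(2,9)$ of $S$, contrary to Step 1.

In $\PSL(3,q)$ and $\PSU(3,q)$, the group $Q$ fixes a unique nonzero subspace of the natural module pointwise, a line, and it preserves a unique complementary plane. Let $L\cong\SL(2,q)$ be the subgroup attached to this decomposition. In ${}^2G_2(q)$, let $L\cong\PSL(2,q)$ be the derived group of the centralizer of the unique involution of $C_S(Q)$. In each case $L$ contains $Q$ and is normalized by all automorphisms that normalize $Q$. So $H$ normalizes $L$ and centralizes its maximal torus $C_L(Q)$. By Step 1, $q=4$ or $5$. The group $\PSU(3,5)$ has no admissible $p$. In $\PSL(3,5)$ the normalizer of $L$ induces $\PGL(2,5)$, contrary to Step 1.

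For $S=\PSL(3,4)$ we have $p=5$. There are three classes of subgroups $\A_6$ in $S$ \cite{At}. Since $N_S(Q)$ has order ten, exactly one member of each class contains $Q$. By \eqref{allp}, $n$ is prime to three, so the cyclic group $H$ normalizes one of these three subgroups. It centralizes the torus $Q$ of this $\PSL(2,9)$, contrary to Step 1.

There remain $\Sz(q)$, and $\PSU(3,4)$ with $p=3$. Here $C_S(Q)$ is cyclic, of order $q-1$ and $15$ respectively, and it is its own centralizer in $\mathrm{Aut}(S)$. Put $T=C_S(Q)$ and $\ell=5$ in the first case, and $T=Q$ and $\ell=13$ in the second. By \eqref{allp}, $n$ is prime to $5$ and to $\ell$. So $H$ acts on $S$ by inner automorphisms from $T$.

Let $G_1\geq H$ consist of the elements of $G$ that normalize $S$ and induce inner automorphisms on it. Let $R_1$ be the kernel of $G_1\to S$, so that $G_1/U=S\times R_1/U$. Then $S$ acts on the manifold $X=M/R_1$. We claim that it acts trivially on $H_1(X;\F_\ell)$.

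Otherwise, as $S$ is perfect, this module has a nontrivial composition factor $W$. The group $T$ normalizes a nonabelian Sylow $2$--subgroup $B$ of $S$, and $BT$ is a Frobenius group. After extension of scalars, $W$ has an irreducible $B$--constituent of degree at least two. Since $T$ permutes the nontrivial irreducible characters of $B$ freely, we get
$$\dim W^H\geq\dim W^T\ge2.$$
On the other hand, $\pi_1X$ is a quotient of the orbifold group of $M/R_1$, which is an extension of $R_1$ by $\pi_1M$. Also $S$ centralizes $R_1/U$. So $W$ is a $G_1$--composition factor of $H_1(M;\F_\ell)$ or of $H_1(U;\F_\ell)$. In the first case $W^H=0$ by Proposition~\ref{local}(3). In the second case, by coprimality, $W^\Omega$ is a section of $C$. The Sylow $\ell$--subgroup of $C$ is cyclic because $\ell\nmid n$, so $\dim W^H\le1$. This proves the claim.

But $\Sz(q)$ contains a Frobenius group $\Z_5\rtimes\Z_4$, and $\PSU(3,4)$ contains a Frobenius group $\Z_{13}\rtimes\Z_3$. This contradicts Proposition~\ref{meta}.

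\step{Step 4} \emph{The theorem holds if $n$ is not a power of two.}

\smallskip
We continue with the same notation. If $t=2$, the groups $N_{S_1}(Q_1)$ and $N_{S_2}(Q_2)$ induce a group of order four on $P$, which is all that $N_G(P)$ induces. So $N_G(P)$ preserves each $Q_i$, and $G$ normalizes each $S_i$. By Step 1, $G$ induces only inner automorphisms on $S_i$. Hence $G/\Sol(G)\cong\A_5^{\,t}$.

The image of $H$ in $S_i$ is a cyclic subgroup of $\A_5$ of order divisible by $p$. So it has order $p$, and $p\in\{3,5\}$. Thus $H\cap\Sol(G)$ has index $p$ in $H$. It contains no element of odd prime order, by Step 2 applied to that prime. It remains to show that it contains no involution $\tau$.

Such a $\tau$ would centralize $J$, and so would lie in $U$. By coprimality there is an $\Omega$--invariant Sylow $2$--subgroup $T$ of $U$ containing $\tau$. For $x\in T\cap N$ we have $[x,\Omega]\le T\cap\Omega=1$. Therefore
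$$T_0:=C_T(\tau)=T\cap C=C_T(\Omega).$$
The abelian group $T_0$ has at most three involutions. They are permuted by the $2$--group $N_T(T_0)$, and the stabilizer of $\tau$ is $T_0$. So $|N_T(T_0):T_0|\le2$. Then $\Omega$ acts trivially on $T_0$ and on $N_T(T_0)/T_0$, hence on $N_T(T_0)$. It follows that $N_T(T_0)=T_0$, that is, $T=T_0$. Now $N_G(T)$ permutes at most three involutions, with solvable stabilizer, so it is solvable. Then $G=U\,N_G(T)$ is solvable, a contradiction.

\step{Final step} \emph{The theorem holds if $n$ is a power of two.}

\smallskip
In this case $M$ is a $\Z_2$--homology sphere. Let $\bar G$ be the quotient of $G$ by its largest normal subgroup of odd order, and let $E$ be the largest semisimple normal subgroup of $\bar G$. By Mecchia and Zimmermann \cite{MZ}, $\bar G/E$ is solvable, and $E$ is one of the groups $\PSL(2,q)$, $\SL(2,q)$ and $2.\A_7$, or a central product of two groups of the last two types. Here $q\geq5$ is odd.

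No element of $\bar G$ exchanges two components of $E$. Indeed, a Sylow $2$--subgroup $T$ of $\bar G$ embeds in $\mathrm{SO}(4)$ \cite{DH}, and it meets the two components in commuting generalized quaternion groups. Each such subgroup of $\mathrm{SO}(4)$ lies in one of the two normal subgroups $\mathrm{SU}(2)$, and two commuting ones cannot lie in the same. So $T$ does not exchange the components, and neither does $\bar G$.

Let $L$ be a component, let $S=L/Z(L)$, and let $\tau$ be the involution of $H$. The centralizer of $\tau$ in $\bar G$ is the image of $N$ \cite[Proposition 3]{Me}. So $\tau$ acts nontrivially on $L$, and $H$ acts faithfully on $S$. Every element of $C_L(\tau)$ of order greater than two lies in the image of $C$, and so commutes with $H$. The image of $C_L(\tau)$ has index at most two in $C_S(\tau)$.

If $L=2.\A_7$, then $L$ has a unique involution, so Proposition~\ref{local}(1) shows that $C_L(\tau)$ is abelian, with cyclic Sylow $2$--subgroup. But $C_S(\tau)$ is $\mathbb S_5$, $\mathbb S_4$ or $(\Z_2^2\times\Z_3)\rtimes\Z_2$. None of these has a subgroup of that kind with index at most two.

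Suppose that $S=\PSL(2,q)$ with $q\ge7$. An involution outside $\PGL(2,q)$ is a field automorphism, and its centralizer in $S$ contains $\mathbb S_4$. Since $\A_4$ is not a section of $N$, it follows that $\tau$ acts as an element of $\PGL(2,q)$. So $\tau$ centralizes a maximal torus $T_0$ of $L$. This torus is cyclic of order at least three, so $H$ centralizes it.

By Step 1, $L=\PSL(2,9)$, $|T_0|=4$, and $h$ acts as an element outside $\PGL(2,9)$. This element has order at least four and lies in $\mathbb S_6$ or in $M_{10}$. In the first case it is a $4$--cycle. It then lies in a subgroup $\mathbb S_5\cong\PGL(2,5)$, contrary to Proposition~\ref{lift}. In the second case the centralizer of $\tau$ in $M_{10}$ is semidihedral of order $16$, and $h$ has order eight because it centralizes $T_0$. Some element of $C_L(\tau)$ then conjugates $h$ to $h^3$, contrary to Proposition~\ref{local}(1).

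So $S\cong\A_5$ for every component. By Step 1, $G$ induces only inner automorphisms on $S$. Hence $G/\Sol(G)$ is $\A_5$ or $\A_5\times\A_5$. The cyclic $2$--group $H$ embeds in each factor, so $n=2$. \qed

\section{Proof of Theorem \ref{thm2}}

\step{Step 1} \emph{Construction of an invariant Heegaard splitting.}

\smallskip
Take a $G$--invariant triangulation of $M_0$ in which the stabilizer of each simplex fixes it pointwise. List all the nontrivial stabilizers of edges as $G_1,\dots,G_r$, with repetitions if necessary so that $r\ge2$, and put $G_0=G_1$. These groups are cyclic, the list is closed under conjugation, and every nontrivial point stabilizer contains some $G_i$.

For an edge $e$, the union of the tetrahedra containing $e$ is a bipyramid. After subdividing, we can choose edges $e_0,\dots,e_r$ such that $e_i$ has stabilizer $G_i$ and the bipyramid $B_i$ of $e_i$ meets the singular set only in $e_i$. We can also arrange that $gB_i$ meets $B_j$ only if $i=j$ and $g\in G_i$. Erase the interior cells of all the bipyramids $gB_i$, so that each becomes a single $3$--cell. Let $V$ be an invariant regular neighbourhood of the remaining $1$--skeleton. We obtain an invariant Heegaard splitting $M_0=V\cup_SV'$.

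The surface $S$ meets the singular set in two points of each $gB_i$ and nowhere else. So $F=S/G$ has $2r+2\ge6$ cone points, which we treat as marked points. We identify $\PML(F)$ with the set of $G$--invariant elements of $\PML(S)$. Let $\D$ and $\D'$ be the sets of meridians of $V$ and $V'$, and let $\overline{\D}$ and $\overline{\D'}$ be their closures in $\PML(S)$.

\step{Step 2} \emph{Neither $\overline{\D}$ nor $\overline{\D'}$ contains $\PML(F)$.}

\smallskip
We use the wave argument of Kobayashi \cite{Kb} and Hempel \cite{He}. Let $\mathbf m\subset\D$ be the system dual to the edges, and let $\mathbf m'\subset\D'$ be the system given by the $2$--cells. Both are $G$--invariant, so they define points of $\PML(F)$.

The system $\mathbf m$ cuts $S$ into holed spheres, one for each vertex. In each of them the holes and the arcs of $\mathbf m'$ form a graph, the $1$--skeleton of the link of the vertex. This is the graph of a triangulated $2$--sphere with at most one vertex or one edge deleted. It has no loops, so $\mathbf m$ and $\mathbf m'$ are in minimal position. It also stays connected when any one vertex is removed.

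Suppose that meridians $a_j\in\D$ converge to $\mathbf m'$ in $\PML(S)$. Every Hausdorff limit of their geodesic representatives contains $\mathbf m'$. So for large $j$ the curve $a_j$ contains arcs realizing all the edges of all these graphs. An outermost arc of intersection of the discs bounded by $a_j$ and $\mathbf m$ gives a \emph{wave}: an essential subarc of $a_j$ in one holed sphere, with both ends on the same hole. The wave separates the remaining holes into two nonempty sets. Some edge of the graph joins these sets, so $a_j$ crosses itself. This contradiction shows that $\mathbf m'\notin\overline{\D}$.

Exchanging the roles, we find the graphs dual to the boundaries of the $3$--cells. These are the graphs of a tetrahedron and of prisms, and the same argument gives $\mathbf m\notin\overline{\D'}$.

\medskip
Let $\mathcal Z$ be the group of orientation-preserving diffeomorphisms of $S$ that commute with $G$. Its image in $\Mod(F)$ has finite index. Let $\K$ be the normal subgroup of those $\phi\in\mathcal Z$ such that:
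\begin{itemize}
\item $\phi$ fixes the singular points of $S$ and acts trivially on $H_1(S;\Z)$;
\item for each subgroup $H$ containing some $G_i$, the map induced by $\phi$ on the closed unmarked surface $S/H$ is isotopic to the identity.
\end{itemize}
For $\phi\in\K$, the group $G$ acts on $V\cup_\phi V'$, and this action satisfies (1) and (2) of the theorem. Indeed, its quotient by $H$ is obtained from $M_0/H$ by regluing along $S/H$ by a map isotopic to the identity. The first condition on $\phi$ shows that the singular set and the first homology are unchanged.

\step{Step 3} \emph{The image of $\K$ in $\Mod(F)$ is infinite.}

\smallskip
This says that the coverings $S/H\to F$ simultaneously fail to have the Birman--Hilden property. That property, and earlier examples of its failure, are discussed in \cite{MW}. We use a Brunnian braid.

The surface $S\cap B_i$ is a holed sphere, and $G_i$ rotates it about its two singular points. Join these points by an arc that follows two edges of $\partial B_i$. The $G_i$--translates of the arc meet only at their ends. A thin invariant neighbourhood $\tilde D_i$ of their union has $|G_i|$ boundary circles, which $G_i$ permutes freely. Its stabilizer is $G_i$, and its image $D_i=\tilde D_i/G_i$ in $F$ is a disc with two cone points.

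Let $S^\circ$ be the complement in $S$ of the interiors of all the $g\tilde D_i$. It is connected: each piece of $S\cap gB_i$ that remains reaches a face of $gB_i$, and the tetrahedra outside the bipyramids are connected through their faces. So $S^\circ\to F^\circ=S^\circ/G$ is a connected regular unbranched covering, and it has trivial monodromy around each $\partial D_i$.

Choose paths in $S^\circ$ from one base point to $\partial\tilde D_0,\dots,\partial\tilde D_r$, and project them to $F^\circ$. We make the projections simple, and disjoint except at the base point, by pushing each crossing off the end of a path and around the circle $\partial D_j$ there. This does not change their monodromy. A regular neighbourhood in $F^\circ$ of these arcs and of the circles $\partial D_i$ is a disc $\Pi$ with $r+1$ holes. It lifts homeomorphically to a surface $\tilde\Pi$ that is adjacent to $\tilde D_i$ along its $i$th hole, for every $i$.

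For $1\le i\le r$, let $t_i$ be the Dehn twist about a curve in $\Pi$ enclosing the holes $0$ and $i$. We choose these curves as for the standard generators of the pure braid group, so that the $t_i$ freely generate a free group. Put
$$\beta=[\dots[[t_1,t_2],t_3],\dots,t_r].$$
If the hole $i\geq1$ is capped by an unmarked disc, then $t_i$ becomes the central twist about the hole $0$, and $\beta$ becomes trivial relative to the boundary.

The homomorphism $\Mod(\Pi)\to\Mod(F)$ is injective \cite[Theorem 3.18]{FM}. Indeed, each $D_i$ has two marked points, and the remaining complementary region has one boundary circle and is not a disc, because $F^\circ$ has nontrivial monodromy. So $\beta$ has infinite order in $\Mod(F)$.

Let $\tilde\beta\in\mathcal Z$ act as $\beta$ on each $g\tilde\Pi$ and as the identity elsewhere. It fixes the singular points. The lifts of the twisting curves lie in disjoint planar surfaces, so their algebraic intersection numbers vanish. Hence the lifts of the $t_i$ commute on $H_1(S;\Z)$, and $\tilde\beta$ acts trivially on it.

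Finally let $H\geq G_j$. The preimage of $\Pi$ in $S/H$ is a disjoint union of copies of $\Pi$, the images of the surfaces $g\tilde\Pi$. Given $g$, choose $i\geq1$ with $gG_ig^{-1}=G_j$. Then $H$ contains the stabilizer of $g\tilde D_i$, so the image of $g\tilde D_i$ in $S/H$ is a disc. Thus every copy of $\Pi$ has some hole $i\ge1$ capped by a disc in $S/H$. The induced map is therefore isotopic to the identity, and $\tilde\beta\in\K$.

\medskip
The extended mapping class group $\Mod^\pm(S)$ acts acylindrically \cite{Bo} on the curve graph of $S$, which is Gromov hyperbolic \cite{MM}. For a pseudo-Anosov class $f$, let $f^+$ and $f^-$ be its attracting and repelling laminations. Let $E(f)$ be the maximal virtually cyclic subgroup of $\Mod^\pm(S)$ containing $f$. It contains every element that takes $f^+$ to $f^+$ or to $f^-$.

\step{Step 4} \emph{The group $\K$ acts minimally on $\PML(F)$, and it contains a pseudo-Anosov element $f$ with $E(f)=\langle f\rangle\times G$.}

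\smallskip
The canonical reduction system of the image of $\K$ in $\Mod(F)$ is invariant under $\mathcal Z$, so it is empty. By Step 3 and \cite{Iv}, this image contains a pseudo-Anosov element. The group $\mathcal Z$ acts minimally on $\PML(F)$ and normalizes $\K$. Hence $\K$ is nonelementary, the attracting laminations of its pseudo-Anosov elements are dense in $\PML(F)$, and $\K$ acts minimally.

By \cite[Lemmas 5.5 and 5.6]{Hu}, there is a largest finite subgroup $\hat G$ of $\Mod^\pm(S)$ normalized by $\K$, and some pseudo-Anosov $f\in\K$ has $E(f)=\langle f\rangle\times\hat G$. Clearly $G\le\hat G$.

Every element of $\K$ has a power centralizing $\hat G$. So $\hat G$ fixes the attracting laminations above, and hence all of $\PML(F)$. Being finite, it fixes every $G$--invariant measured foliation. A quadratic differential is determined by its horizontal and vertical foliations, and every $G$--invariant complex structure on $S$ carries a nonzero $G$--invariant quadratic differential. So $\hat G$ fixes pointwise the Teichm\"uller space of $F$, viewed inside that of $S$. This is a complex submanifold of positive dimension, so $\hat G$ preserves the orientation of $S$. Thus $F\to S/\hat G$ is a covering of orientable orbifolds whose Teichm\"uller spaces have the same dimension. By Singerman's list \cite{Si}, such a covering is trivial when $F$ has more than four cone points. Hence $\hat G=G$.

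\medskip
By Steps 2 and 4 there are $u,v\in\K$ with $vf^+\notin\overline{\D}$ and $u^{-1}f^-\notin\overline{\D'}$. Put
$$M_k=V\cup_{vf^ku}V',\qquad A=v^{-1}\D,\qquad B=u\D'.$$
After the equivariant change of coordinates $v^{-1}$, the two sets of meridians of this splitting of $M_k$ are $A$ and $f^kB$.

\step{Step 5} \emph{The distance $d(A,f^kB)$ in the curve graph tends to infinity. For large $k$, every $\varphi\in\Mod^\pm(S)$ that preserves or exchanges $A$ and $f^kB$ belongs to $G$.}

\smallskip
The first assertion follows Hempel \cite{He}. For the finiteness of symmetry groups of splittings of high distance, compare Namazi \cite{Na}.

Fix a vertex $o$. The Gromov products $(a\cdot f^jo)_o$, for $a\in A$ and $j\ge0$, are bounded. Otherwise a sequence in $A$ would converge to the boundary point $f^+$. By Klarreich's theorem \cite{Kl} and unique ergodicity, it would converge to $f^+$ in $\PML(S)$, contrary to the choice of $v$. In the same way the products $(b\cdot f^{-j}o)_o$, for $b\in B$ and $j\geq 0$, are bounded. By hyperbolicity there is a constant $c$ such that, for large $k$ and all $a\in A$ and $b\in B$,
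$$d(a,f^kb)\ \ge\ d(a,o)+d(o,f^ko)+d(o,b)-c.$$
This proves the first assertion. It also shows that if $a$ and $f^kb$ realize the distance between $A$ and $f^kB$, then $d(a,o)$ and $d(b,o)$ are at most a constant $c_1$ independent of $k$.

The element $\varphi$ permutes such pairs of points. If it preserves $A$ and $f^kB$, it moves $o$ and $f^ko$ by at most $2c_1$; in this case put $\psi=\varphi$ and $\varepsilon=1$. If it exchanges the two sets, it exchanges $o$ and $f^ko$ up to the same error; in this case put $\psi=f^{-k}\varphi$ and $\varepsilon=-1$. Since the orbit of $o$ under $f$ is a quasigeodesic, there is a constant $c_2$ independent of $k$ with
$$d(\psi f^jo,f^{\varepsilon j}o)\le c_2\qquad(0\le j\le k).$$
By acylindricity, only finitely many pairs $(\psi,\varepsilon)$ arise for large $k$. After discarding finitely many values of $k$, we may assume that each pair which arises does so for infinitely many $k$. The inequality then holds for all $j\ge0$. So $\psi$ takes $f^+$ to $f^+$ or $f^-$, according to the sign of $\varepsilon$, and $\psi\in E(f)=\langle f\rangle\times G$.

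This group fixes $f^+$, so $\varepsilon=1$ and $\varphi=f^ig$ with $g\in G$. All powers of $\varphi$ preserve $A$ and $f^kB$, so they move $o$ by at most $2c_1$. Hence $i=0$.

\step{Final step} Let $k$ be so large that Step 5 applies and the distance of the splitting exceeds twice the genus of $S$. Then $M_k$ is hyperbolic, by \cite{He} and geometrization. By the orbifold theorem \cite{BLP} we may assume that $G$ acts by isometries.

Scharlemann and Tomova \cite{ST} proved that, under this bound on the distance, every Heegaard surface of the same genus as $S$ is isotopic to $S$. So any isometry $\gamma$ of $M_k$ is isotopic to a diffeomorphism preserving $S$. By Step 5, the restriction of this diffeomorphism to $S$ is isotopic to some $g\in G$; in particular the two handlebodies are not exchanged. A diffeomorphism of a handlebody is determined up to isotopy by its restriction to the boundary, so $\gamma$ is isotopic to $g$. Homotopic isometries of a closed hyperbolic $3$--manifold coincide. Thus $\Isom(M_k)=G$.

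Since $vf^ku\in\K$, properties (1) and (2) hold. The splitting of this genus is unique and its distance tends to infinity, so infinitely many of the $M_k$ are distinct. \qed

\section{Proof of the Corollary and of Theorem \ref{thm3}}

Apply Theorem~\ref{thm2} to the linear action of $G\le\mathrm{SO}(4)$ on $M_0=S^3$. The resulting manifolds $M$ are integer homology spheres. Let $H\neq1$ be the pointwise stabilizer of a rotation axis in $S^3$. It is the stabilizer of a general point of that axis, so $M/H\cong S^3/H\cong S^3$. By Theorem~\ref{thm2}(2), all nontrivial elements of $H$ fix the same single circle in $M$. So $H$ is the covering group of a knot. By Mostow rigidity, subgroups that are not conjugate in $G$ give inequivalent knots.

Now take for $G$ either $\A_5\le\mathrm{SO}(3)$ or the central product $\SL(2,5)\times_{\Z_2}\SL(2,5)$. In both cases some point of $S^3$ has stabilizer $\A_5$, and the axes through this point have pointwise stabilizers of orders $2$, $3$ and $5$. The quotients of the two groups by their solvable radicals are $\A_5$ and $\A_5\times\A_5$. This proves the Corollary. \qed

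\medskip
For Theorem~\ref{thm3}, put $G=\Isom^+(M)$. If $G$ is solvable, the theorem of Reni and Zimmermann gives the standard abelian construction. If $G$ is not solvable, Theorem~\ref{thm1} gives $n,m\in\{3,5\}$, and the same theorem of Reni and Zimmermann applies when $n=m$.

Suppose that $G$ is not solvable and $\{n,m\}=\{3,5\}$. If the knots arose from the standard abelian construction, the orbifold theorem would give two commuting covering groups of orders three and five in $G$. By Theorem~\ref{thm1} they would both inject into one quotient $\A_5$ of $G$. This is impossible, since $\A_5$ has no element of order $15$. The Corollary, with $G=\A_5$, provides infinitely many manifolds in this case. \qed

\medskip
The hypothesis on the orders in Theorem~\ref{thm3} cannot be dropped, even for solvable groups. The Corollary for the octahedral group gives hyperbolic manifolds with isometry group $\mathbb S_4$ that are $3$--fold and $4$--fold cyclic branched coverings of two knots. These knots do not arise from the standard abelian construction, because $\mathbb S_4$ has no element of order twelve.

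\end{document}
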